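\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbW}{\mathbb W}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cat}{Cat}
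\DeclareMathOperator{\Calk}{Calk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TR}{TR}

\title[$\bbA^1$-homotopy invariance with arbitrary coefficients]{$\bbA^1$-homotopy invariance of algebraic $K$-theory\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weibel, Thomason--Trobaugh and Tabuada showed that algebraic $K$-theory is $\bbA^1$-homotopy invariant modulo $p^\nu$ if $p$ is invertible in the base ring, and away from $p$ if $p$ is nilpotent there. We determine all the coefficients for which such a theorem holds. Over a commutative ring $k$, the $K$-theory of dg categories with coefficients in a spectrum $F$ is $\bbA^1$-homotopy invariant if and only if $H_\ast(F;k)=0$, and in that case so is every finitary localizing invariant. We also give a necessary and sufficient condition over an arbitrary commutative ring spectrum, where a second obstruction appears, and another one for localizing invariants which need not preserve filtered colimits. As an application, we show that for $n\geq 2$ the $T(n)$-local $K$-theory of a stable category is unchanged by adjoining a polynomial variable only if it is zero.
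\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $k$ be a commutative ring, $\cA$ a dg category over $k$, and $p^\nu$ a prime power. Write $\cA[t]$ for $\cA\otimes k[t]$ and $\bbK$ for nonconnective algebraic $K$-theory. Extending results of Weibel \cite{Weibel} on rings and of Thomason--Trobaugh \cite{TT} on schemes, Tabuada \cite[Thm.~1.2]{Tabuada} established the following:

\begin{theorem}\label{thm:old}
\begin{itemize}
\item[(i)] If $p$ is invertible in $k$, then $\bbK(\cA)\to\bbK(\cA[t])$ is an equivalence modulo $p^\nu$.
\item[(ii)] If $p$ is nilpotent in $k$, then it is an equivalence after inverting $p$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:old} has since been extended in two directions. The first concerns the invariant. Sosnilo \cite{Sosnilo} proved analogues of both items for finitary localizing invariants over a connective ring spectrum. He noted that (ii) fails for non-finitary invariants, and expected (i) to persist. By Ramzi--Sosnilo--Winges \cite{RSW} and Efimov \cite{Efimov}, his version of (i) extends to invariants which preserve $\aleph_1$-filtered colimits. Burghardt \cite{Burghardt} recently proved the analogue of (i) for all motivic spectra over a derived $\bbZ[1/p]$-scheme, which covers all localizing invariants of $\bbZ[1/p]$-linear categories. Efimov \cite{Efimov} also lifted the Witt vector action \cite{Stienstra,Weibel} underlying Theorem \ref{thm:old} to an action of topological restriction homology $\TR$.

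The second direction concerns the coefficients. By Bhatt--Clausen--Mathew \cite{BCM} and Land--Mathew--Meier--Tamme \cite{LMMT}, $K(1)$-local $K$-theory is $\bbA^1$-homotopy invariant on rings, and more generally on $K(1)$-acyclic ring spectra. On the other hand, Burklund--Hahn--Levy--Schlank \cite{BHLS} showed that invariance fails for the $K(n+1)$-local $K$-theory of $K(n)$-local commutative ring spectra when $n\geq1$.

Each of these results treats one particular kind of coefficients. The goal of this article is to decide, for every base and every coefficient spectrum, whether $\bbA^1$-homotopy invariance holds.

\subsection*{Statement of results}
A \emph{localizing invariant} is a functor $E$ from $k$-linear categories to spectra which takes exact sequences to cofiber sequences; see \S\ref{sub:linear}. It is \emph{finitary} if it also preserves filtered colimits. For a spectrum $F$, put $E(\cA;F):=E(\cA)\wedge F$. We call $E(-;F)$ \emph{$\bbA^1$-homotopy invariant} if $E(\cA;F)\to E(\cA[t];F)$ is an equivalence for every $\cA$. Equivalently, $NE(\cA)\wedge F=0$ for every $\cA$, where $NE(\cA)$ is the fiber of the map $E(\cA[t])\to E(\cA)$ given by $t\mapsto 0$. The same condition expresses the invariance of the Bousfield localization $L_FE$.

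\begin{theorem}\label{thm:dg}
For a commutative ring $k$ and a spectrum $F$, the following are equivalent:
\begin{itemize}
\item[(a)] $H_\ast(F;k)=0$.
\item[(b)] $\bbK(k[\epsilon];F)\to\bbK(k[\epsilon][t];F)$ is an equivalence, where $\epsilon^2=0$.
\item[(c)] $\bbK(-;F)$ is $\bbA^1$-homotopy invariant on dg categories over $k$.
\item[(d)] The same holds for $E(-;F)$, for every finitary localizing invariant $E$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:old} corresponds to $F=\bbS/p^\nu$ and $F=\bbS[1/p]$. Over a ring spectrum, the evident analogue of (a) is no longer enough. Let $V_p$ be the cofiber of a $v_1$-self-map of the Moore spectrum $\bbS/p$. Commutative ring spectra are $\mathbb E_\infty$, algebras are $\mathbb E_1$, and $k[t]:=k\wedge\Sigma^\infty_+\mathbb N$.

\begin{theorem}\label{thm:main}
For a commutative ring spectrum $k$ and a spectrum $F$, the following are equivalent:
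\begin{itemize}
\item[(a)] $k\wedge F=0$, and $\bbK(k)\wedge V_p\wedge F=0$ for every prime $p$ which is not invertible in $k$.
\item[(b)] $\bbK(B;F)\to\bbK(B[t];F)$ is an equivalence for every $k$-algebra $B$.
\item[(c)] $E(-;F)$ is $\bbA^1$-homotopy invariant for every finitary localizing invariant $E$ of $k$-linear categories.
\end{itemize}
\end{theorem}

We next drop the word ``finitary''. Let $\cU$ be the universal finitary localizing invariant of stable categories \cite{BGT}, and put
$$\bbW(k):=\map\big(N\cU(\bbS),\,\cU(k)\big)\,.$$
For connective $k$, Efimov \cite{Efimov} identified this spectrum with the integral $\TR(k)$.

\begin{theorem}\label{thm:all}
Let $k$ be a commutative ring spectrum and $F$ a spectrum.
\begin{itemize}
\item[(i)] $E(-;F)$ is $\bbA^1$-homotopy invariant for every localizing invariant $E$ of $k$-linear categories if and only if $\bbW(k)\wedge F=0$.
\item[(ii)] If $k$ is connective and nonzero, this happens if and only if:
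\begin{itemize}
\item[(1)] condition {\rm(a)} of Theorem \ref{thm:main} holds;
\item[(2)] $F\wedge H\bbQ=0$;
\item[(3)] $F\wedge K(1)=0$ at every prime $p$ for which the chain of ideals $p^n\pi_0k$, $n\geq0$, is strictly decreasing.
\end{itemize}
\end{itemize}
\end{theorem}

In the positive direction we prove more, since the acyclicity hypothesis can be moved from the base to the category. We say that $p$ is \emph{invertible on $\cA$} if it acts invertibly on all mapping spectra of $\cA$.

\begin{theorem}\label{thm:local}
Let $k$ be a commutative ring spectrum, $\cA$ a $k$-linear category, and $E$ a localizing invariant.
\begin{itemize}
\item[(i)] If $p$ is invertible on $\cA$, then $p$ acts invertibly on $NE(\cA)$.
\item[(ii)] Assume that $E$ is finitary, that the mapping spectra of $\cA$ are $F$-acyclic, and that $\bbK(k)\wedge V_p\wedge F=0$ for every prime $p$ which is not invertible on $\cA$. Then $NE(\cA)\wedge F=0$.
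\end{itemize}
\end{theorem}

Item (i) is the statement Sosnilo expected, over an arbitrary base. For $\bbZ$-linear categories it also follows from \cite{Burghardt}, by a different method. Likewise, the implication (a)$\Rightarrow$(c) of Theorem \ref{thm:dg} could be assembled from Theorem \ref{thm:old}, the results of \cite{LMMT}, and the Quillen--Lichtenbaum theorem. The main contribution of this article consists of the exact criteria in Theorems \ref{thm:dg}--\ref{thm:all}, together with Theorems \ref{thm:local}(ii) and \ref{thm:height}.

\section{Applications and computations}

\subsection*{Arbitrary invariants of dg categories}
Over an ordinary ring, Theorem \ref{thm:all} takes the following form.

\begin{corollary}\label{cor:dgall}
Let $k\neq0$ be a commutative ring. Then $E(-;F)$ is $\bbA^1$-homotopy invariant for every localizing invariant $E$ of dg categories over $k$ if and only if $H_\ast(F;\bbQ)=0$, $H_\ast(F;\bbF_p)=0$ at every prime $p$ not invertible in $k$, and $K(1)_\ast F=0$ at every prime $p$ for which the chain $p^nk$ is strictly decreasing.
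\end{corollary}

\begin{proof}
By Theorems \ref{thm:dg} and \ref{thm:main}, condition (1) says that $H_\ast(F;k)=0$. Given (2), this means that $(Hk/p)\wedge F=0$ for all $p$. Finally, $Hk/p$ is an $H\bbF_p$-module which vanishes exactly when $p$ is invertible in $k$.
\end{proof}

The table lists, for some standard coefficients at a prime $p$, the exact condition on a commutative ring $k\neq 0$ under which $\bbA^1$-homotopy invariance holds:
$$
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|}
\hline
$F$ & $\bbK$, or all finitary $E$ & all $E$\\ \hline
$\bbS/p^\nu$ & $p$ is invertible & $p$ is invertible\\
$\bbS[1/p]$ & $p$ is nilpotent & never\\
$H\bbQ$ & $k\otimes\bbQ=0$ & never\\
$K(1)$ & always & $p^nk=p^{n+1}k$ for some $n$\\ \hline
\end{tabular}
$$
In particular, the $K(1)$-localization of \emph{every} finitary localizing invariant of dg categories is $\bbA^1$-homotopy invariant. For arbitrary invariants this holds over $\bbZ/p^n$ and fails over $\bbZ$.

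\subsection*{Hypotheses on the category}
Theorem \ref{thm:local} applies to categories, such as perfect complexes with supports, which need not be linear over a suitable base.

\begin{corollary}
Let $E$ be a finitary localizing invariant.
\begin{itemize}
\item[(i)] If the Hom complexes of a dg category $\cA$, viewed as spectra, are $F$-acyclic, then $NE(\cA)\wedge F=0$.
\item[(ii)] For every $k$-linear category $\cA$, we have $NE(\cA)[1/p]\simeq NE(\cA[1/p])$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), the remaining hypothesis of Theorem \ref{thm:local}(ii) follows from Lemma \ref{lem:acyclic}(iii)--(iv), because $\bbK(k)$ is a $\bbK(\bbZ)$-module. For (ii), each mapping spectrum in the kernel of $\cA\to\cA[1/p]$ is killed by a power of $p$. Apply Theorem \ref{thm:local}(ii) to this kernel with $F=\bbS[1/p]$, and Theorem \ref{thm:local}(i) to $\cA[1/p]$.
\end{proof}

For the $K$-theory of rings, item (ii) goes back to Weibel.

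\subsection*{A nonconnective base}
Connectivity cannot be removed from Theorem \ref{thm:all}(ii). Let $k=\bbF_p^{tC_p}$, so that $\perf(k)$ is the stable module category of $\bbF_p[C_p]$. The regular representation is zero there and has $p$ trivial composition factors, so $p=0$ in $\bbK_0(k)$. Hence $p$ kills every localizing invariant of $k$-linear categories (see \S\ref{sub:action}), and $F=H\bbQ$ is admissible although it violates (2).

\section{Higher chromatic heights}

Fix a prime $p$, and let $T(n)$ be the telescope of a $v_n$-self-map of a finite complex of type $n$. Above height one, $\bbA^1$-homotopy invariance fails for each individual category, unless there is nothing to prove.

\begin{theorem}\label{thm:height}
Let $\cA$ be a small stable $\infty$-category and $n\geq2$. The map $\bbK(\cA;T(n))\to\bbK(\cA[t];T(n))$ is an equivalence if and only if both sides vanish.
\end{theorem}

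\begin{corollary}
Let $k$ be a commutative ring spectrum and $n\geq1$. Then $L_{T(n)}\bbK$ is $\bbA^1$-homotopy invariant on $k$-linear categories if and only if $k\wedge T(m)=0$, where $m=\max(1,n-1)$.
\end{corollary}

\begin{proof}
For $n=1$ this is Theorem \ref{thm:main}, as $V_q\wedge T(1)=0$ for all primes $q$. Let $n\geq2$. By Theorem \ref{thm:height}, invariance forces $\bbK(k)\wedge T(n)=0$. Conversely, this vanishing makes $\bbK(-;T(n))$ identically zero. By the redshift theorem \cite[Thm.~E]{BSY}, whose upper bound is due to \cite{LMMT,CMNN}, the vanishing is equivalent to $k\wedge T(n-1)=0$.
\end{proof}

\begin{example}
For $k=KU$ and $F=T(2)$ we have $k\wedge F=0$, and yet invariance fails. So the second half of Theorem \ref{thm:main}(a) is not redundant.
\end{example}

\section{Preliminaries}

From now on, $k$ is a commutative ring spectrum unless we say otherwise.

\subsection{Linear categories}\label{sub:linear}
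A \emph{$k$-linear category} is a small idempotent complete stable $\infty$-category with an action of $\perf(k)$. These form an $\infty$-category $\Cat(k)$, with tensor product $\otimes_k$ and internal Hom $\Fun_k$; we omit the subscript when $k=\bbS$. For an ordinary ring $k$, this is the $\infty$-category of dg categories up to Morita equivalence \cite{Cohn}. Localizing invariants are functors of $\infty$-categories defined on $\Cat(k)$. We write $E(B)$ for $E(\perf(B))$ and $\cA[t]$ for $\cA\otimes\perf(\bbS[t])$.

Tensoring with a fixed category preserves exact sequences and filtered colimits. Localizing invariants are additive on cofiber sequences of functors. Let $\Calk(\cB)$ be the idempotent completion of $\Ind(\cB)^{\omega_1}/\cB$. Since $\Ind(\cB)^{\omega_1}$ has countable sums, the Eilenberg swindle gives $E(\Calk(\cB)\otimes_k\cA)\simeq\Sigma E(\cB\otimes_k\cA)$, and likewise for $\otimes$.

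\subsection{Acyclic spectra}

\begin{lemma}\label{lem:acyclic}
Let $X$ and $F$ be spectra.
\begin{itemize}
\item[(i)] $X=0$ if and only if $X\wedge H\bbQ=0$ and $X\wedge K(1)=X\wedge V_p=0$ at all primes $p$.
\item[(ii)] Let $Y$ be $H\bbQ$, $H\bbF_p$ or $K(1)$. If $X\wedge F=0$, then $X\wedge Y=0$ or $F\wedge Y=0$.
\item[(iii)] If $X$ is an $H\bbZ$-module, $X/p\neq0$, and $X\wedge F=0$, then $H\bbF_p\wedge F=0$.
\item[(iv)] If $H\bbF_p\wedge F=0$, then $\bbK(\bbZ)\wedge V_p\wedge F=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $X\wedge V_p=0$, then $X/p$ agrees with its $v_1$-telescope. The telescope of $\bbS/p$ has the same acyclics as $K(1)$; see \cite[\S4]{Bousfield}. So the conditions give $X/p=0$ for all $p$, and $X\simeq X\wedge H\bbQ=0$.

(ii) This is the K\"unneth formula.

(iii) $X/p$ is a nonzero $H\bbF_p$-module, so a shift of $H\bbF_p$ splits off it.

(iv) By the Quillen--Lichtenbaum theorem \cite{Voevodsky} (see also \cite{CM}), the fiber of $\bbK(\bbZ)/p\to L_{K(1)}\bbK(\bbZ)/p$ is bounded above. Smashing with the $K(1)$-acyclic finite spectrum $V_p$ kills every $K(1)$-local spectrum. Hence $\bbK(\bbZ)\wedge V_p$ has finitely many nonzero homotopy groups. They are killed by a power of $p$, so this spectrum is a finite extension of $H\bbF_p$-modules.
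\end{proof}

\subsection{Results from algebraic $K$-theory}
Besides the lax symmetric monoidal structure on $\bbK$ \cite{BGT2}, we use the following theorems. Let $\bbK^{\mathrm{inf}}$ be the fiber of the cyclotomic trace $\bbK\to\TC(-;p)$.
\begin{itemize}
\item[(R1)] For a connective ring spectrum $R$, we have $\bbK^{\mathrm{inf}}(R)/p\simeq\bbK^{\mathrm{inf}}(\pi_0R)/p$; see \cite[Thm.~7.0.0.2]{DGM}, and \cite[Thm.~9.53]{BGT} for the negative degrees.
\item[(R2)] $\TC(-;p)/p$ preserves geometric realizations of connective ring spectra \cite[\S2]{CMM}.
\item[(R3)] For a $p$-adically complete commutative ring $R$, the fiber of the trace on connective $K$-theory agrees modulo $p$ for $R$ and for $R/p$ \cite[Thm.~A]{CMM}.
\item[(R4)] For a $K(1)$-acyclic ring spectrum $R$, the map $\bbK(R)\to\bbK(R[1/p])$ is a $K(1)$-equivalence \cite[Thm.~A]{LMMT}.
\end{itemize}

\subsection{The action of $K$-theory on localizing invariants}\label{sub:action}
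In this subsection $E$ may take values in any stable $\infty$-category. An automorphism $\alpha$ of a $k$-linear functor $G\colon\cA\to\cB$ is a loop in the space of such functors. Applying $E$, we get an element of $\pi_1\map(E(\cA),E(\cB))$, that is, a map
$$\langle\alpha\rangle\colon\Sigma E(\cA)\too E(\cB)\,.$$
We have $\langle\alpha\beta\rangle=\langle\alpha\rangle+\langle\beta\rangle$, and $\langle-\rangle$ is compatible with composition of functors on either side.

\begin{lemma}\label{lem:action}
There is a map $\mu\colon\bbK(\Fun_k(\cA,\cB))\to\map(E(\cA),E(\cB))$, natural in $\cB$, which sends $[G]\in\bbK_0$ to $E(G)$ and $[\alpha]\in\bbK_1$ to $\langle\alpha\rangle$.
\end{lemma}

\begin{proof}
The functor $H(\cD):=\map(E(\cA),E(\cD\otimes\cA))$ is a localizing invariant of stable categories $\cD$. Sending $d$ to $E(d\otimes-)$ gives a natural map $\cD^\simeq\to\Omega^\infty H(\cD)$. Connective $K$-theory is the initial grouplike additive functor under $(-)^\simeq$; see \cite{BGT}, and \cite{HLS} for the version without conditions on filtered colimits. We thus obtain a natural map of spectra $K\to H$. Now $\bbK(\cD)\simeq\colim_n\Omega^nK(\Calk^n\cD)$ by \cite[\S9]{BGT}, while $H(\cD)\simeq\Omega^nH(\Calk^n\cD)$. So our map extends to $\bbK\to H$. Take $\cD=\Fun_k(\cA,\cB)$ and compose with the evaluation $\cD\otimes\cA\to\cB$.
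\end{proof}

Let $E$ take values in spectra. We will use two consequences of Lemma \ref{lem:action}. First, the action of $\perf(k)$ on $\cA$ makes $E(\cA)$ a retract of $\bbK(k)\wedge E(\cA)$. Second, if $\langle\alpha\rangle$ comes from $\pi_1Y$ along some map $Y\to\map(E(\cA),E(\cB))$, then it factors through $Y\wedge E(\cA)$. In particular $\langle\alpha\rangle\wedge F$ is null when $Y\wedge F=0$.

\begin{lemma}\label{lem:boundary}
Let $\cB'\to\cB\xrightarrow{q}\cB''$ be an exact sequence, with boundary map $\partial\colon E(\cB'')\to\Sigma E(\cB')$. Let $\theta,\theta'\colon G_1\to G_0$ be maps in $\Fun_k(\cA,\cB)$ whose cofibers take values in $\cB'$. Then
$$\partial\circ\langle q(\theta)q(\theta')^{-1}\rangle=\pm\Sigma\big(E(\cof\theta)-E(\cof\theta')\big)\,.$$
\end{lemma}

\begin{proof}
Put $\cD'=\Fun_k(\cA,\cB')$ and $\cD=\Fun_k(\cA,\cB)$, and let $\cD''$ be the idempotent completion of $\cD/\cD'$. Both $\theta$ and $\theta'$ become invertible in $\cD''$. By the usual formula for the boundary map in $K$-theory, $[\theta\theta'^{-1}]\in\bbK_1(\cD'')$ has boundary $\pm([\cof\theta]-[\cof\theta'])\in\bbK_0(\cD')$. The transformation $\bbK\to H$ above commutes with boundary maps. It remains to observe that evaluation maps the exact sequence $\cD'\otimes\cA\to\cD\otimes\cA\to\cD''\otimes\cA$ to the given one.
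\end{proof}

\section{Proof of Theorem \ref{thm:local}}

The idea is to express the identity of $NE(\cA)$ through a single automorphism, the unit $1-xf$ familiar from the description of $NK_1$ by Higman and Bass. Roots and powers of this unit then take the place of the Witt vector action used in \cite{Stienstra,Weibel,Tabuada,Sosnilo}.

\subsection*{Step I - Fundamental theorem}
Let $\cN$ be the category of finite spectra with a nilpotent endomorphism. It is the thick subcategory of $\perf(\bbS[y])$ generated by $\bbS[y]/y$. Put $\Nil(\cA):=\cN\otimes\cA$ and consider the functors
$$U\colon\Nil(\cA)\too\cA,\quad(M,f)\mapsto M,\qquad\quad Z\colon\cA\too\Nil(\cA),\quad M\mapsto(M,0)\,.$$
We write $f$ for the tautological endomorphism of $U$. It is nilpotent on each object, because the image of $Z$ generates $\Nil(\cA)$ as a thick subcategory. Since $UZ=\id$, the map $e:=\id-E(ZU)$ is the projection of $E(\Nil(\cA))$ onto its summand $\fib E(U)$. Let $\Phi\colon\Nil(\cA)\to\cA[x]$ be the functor $(M,f)\mapsto M[x]$. It carries the automorphism $1-xf$.

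Let $\bbP^1$ be the flat projective line over $\bbS$, with coordinates $x$ and $y=1/x$. Recall from \cite[\S7.2]{SAG} (see also \cite[\S1]{Sosnilo}) that $\cO(-1)$ and $\cO$ decompose $\perf(\bbP^1)$ semi-orthogonally into two copies of $\perf(\bbS)$. Moreover, there is an exact sequence
$$\cN\stackrel{\iota}{\too}\perf(\bbP^1)\too\perf(\bbS[x])\,,$$
where restriction to the $y$-chart identifies the kernel with $\cN$. Tensoring with $\cA$ gives a boundary map $\partial\colon E(\cA[x])\to\Sigma E(\Nil(\cA))$.

\begin{proposition}\label{prop:fundamental}
For a localizing invariant $E$ with any stable target, we have $NE(\cA)\simeq\Sigma\fib E(U)$ and $\partial\circ\langle1-xf\rangle=\pm\Sigma e$.
\end{proposition}

The first assertion is known \cite{Tabuada,Sosnilo,Saunier}. It comes out of the same computation as the second.

\begin{proof}
Let $\sigma,\sigma'\colon\cO(-1)\to\cO$ be the homogeneous coordinates. In suitable trivializations $(\sigma,\sigma')=(1,x)$ on the $x$-chart and $(\sigma,\sigma')=(y,1)$ on the $y$-chart. Consider the transformations
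$$\theta:=\sigma\otimes1-\sigma'\otimes f,\qquad\theta':=\sigma\otimes1\qquad\text{from }\cO(-1)\otimes U\text{ to }\cO\otimes U\,.$$
On the $x$-chart they are $1-xf$ and $1$, both invertible. On the $y$-chart they are the endomorphisms $y-f$ and $y$ of $M[y]$, whose cofibers are naturally $(M,f)$ and $(M,0)$. Thus $\cof\theta\simeq\iota$ and $\cof\theta'\simeq\iota ZU$. Lemma \ref{lem:boundary} now gives the second assertion.

The maps $E(\cO\otimes-)$ and $E(\cO\otimes-)-E(\cO(-1)\otimes-)$ identify $E(\perf(\bbP^1)\otimes\cA)$ with $E(\cA)\oplus E(\cA)$. By additivity, $E(\iota)=E(\cof\theta)$ becomes $(0,E(U))$. Its cofiber $E(\cA[x])$ is therefore $E(\cA)\oplus\Sigma\fib E(U)$, with the first summand included by $\cA\to\cA[x]$.
\end{proof}

\subsection*{Step II - Extracting a root, and proof of item (i)}
Assume that $p$ is invertible on $\cA$. Put $R:=\pi_0\End(\Phi)$ and $g:=xf\in R$. Multiplication by $p$ on $\Phi$ is an equivalence on each object, so $p$ is invertible in $R$.

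Since $g$ is nilpotent on each object, the colimit of $\Phi\xrightarrow{g}\Phi\xrightarrow{g}\cdots$ vanishes as a functor to $\Ind(\cA[x])$. Map this colimit to $\Phi$. By the Milnor sequence, the tower $R\leftarrow R\leftarrow\cdots$ of right multiplications by $g$ has $\lim=\lim^1=0$.

Let $C:=\bbZ[1/p][s]$ act on $R$, with $s$ acting as right multiplication by $g$. We have just shown that $\mathrm{Ext}^\ast_C(C[1/s],R)=0$. Hence
$$R\simeq\mathrm{Ext}^1_C\big(C[1/s]/C,\,R\big)\,.$$
The ring $\bbZ[1/p][[s]]$ acts on the right-hand side through the first variable. This extends the action of $C$ and commutes with all $C$-linear endomorphisms of $R$, in particular with left multiplications. So $\rho(h):=h\cdot1$ satisfies $\rho(h)\rho(h')=h'\cdot\rho(h)=\rho(hh')$. It is thus a ring homomorphism $\bbZ[1/p][[s]]\to R$ with $\rho(s)=g$.

The binomial series $(1-s)^{1/p}$ has coefficients in $\bbZ[1/p]$. Its image $\beta$ under $\rho$ is an automorphism of $\Phi$ with $\beta^p=1-xf$. Proposition \ref{prop:fundamental} yields $\Sigma e=\pm p\,(\partial\circ\langle\beta\rangle)$. Hence the identity of $NE(\cA)$ is divisible by $p$, which proves item (i).

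\subsection*{Step III - Reduction to the $K$-theory of algebras}

\begin{lemma}\label{lem:compact}
Let $R$ be a compact object in the $\infty$-category of $k$-algebras, and $G\colon\perf(R)\to\cA$ a $k$-linear functor. Then $\End(G)$ lies in the thick subcategory of spectra generated by $P:=\End_\cA(G(R))$. An endomorphism of $G$ which is nilpotent on $G(R)$ is nilpotent in $\pi_0\End(G)$.
\end{lemma}

\begin{proof}
The fiber of the multiplication $R\wedge_kR\to R$ corepresents the functor taking a bimodule $M$ to the space of algebra sections of $R\oplus M\to R$; see \cite[Thm.~7.3.5.1]{HA}. This functor preserves filtered colimits, so $R$ is a perfect $R$-bimodule. Now $\End(G)\simeq\map(R,P)$, computed in bimodules, and the first claim follows.

An endomorphism $f$ of $G$ induces, by composition, a bimodule endomorphism $f_\ast$ of $P$. The bimodules $Q$ for which $f_\ast$ acts nilpotently on the spectrum $\map(Q,P)$ form a thick subcategory. If $f$ is nilpotent on $G(R)$, this subcategory contains the free bimodule, and hence $R$.
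\end{proof}

\begin{proposition}\label{prop:reduction}
Let $E$ be finitary, and let $\mathcal T$ be the thick subcategory of spectra generated by the mapping spectra of $\cA$.
\begin{itemize}
\item[(i)] If $N\bbK(B)\wedge F=0$ for every $k$-algebra $B$ whose underlying spectrum lies in $\mathcal T$, then $NE(\cA)\wedge F=0$.
\item[(ii)] If $\mathcal T$ consists of rationally trivial spectra, then $NE(\cA)\wedge H\bbQ=0$.
\end{itemize}
\end{proposition}

\begin{proof}
The category $\Nil(\cA)$ is the filtered union of its thick subcategories with a single generator. Each of these is the category of perfect modules over an algebra, and each algebra is a filtered colimit of compact ones. Since $E$ is finitary, every element of $\pi_\ast(E(\Nil(\cA))\wedge F)$ therefore comes from some functor $j\colon\perf(R)\to\Nil(\cA)$ with $R$ compact. By Proposition \ref{prop:fundamental}, it suffices in each case to show that $\langle1-xf\rangle\circ\Sigma E(j)$ vanishes after smashing with the given coefficients.

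Put $B:=\End(Uj)$. By Lemma \ref{lem:compact}, $B$ lies in $\mathcal T$ and $f^n=0$ in $\pi_0B$ for some $n$. The algebra $B[x]$ acts on $\Phi j$, and this gives an exact functor $\perf(B[x])\to\Fun_k(\perf(R),\cA[x])$. By Lemma \ref{lem:action}, the map $\langle1-xf\rangle\circ\Sigma E(j)$ is the image of the class $[1-xf]\in\bbK_1(B[x])$.

This class vanishes under $x\mapsto0$, so it comes from $\pi_1N\bbK(B)$. This proves (i). In case (ii), some integer $m\geq1$ is zero in $\pi_0B$. For large $r$, the binomial coefficients $\binom{m^r}{i}$ with $0<i<n$ are divisible by $m$. Then $(1-xf)^{m^r}=1$, so the class $[1-xf]$ is torsion.
\end{proof}

\subsection*{Step IV - Height one}

\begin{proposition}\label{prop:K1}
If $E$ is finitary and the mapping spectra of $\cA$ are $K(1)$-acyclic, then $NE(\cA)\wedge K(1)=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:reduction}(i), it is enough to treat $N\bbK(B)$ for a $K(1)$-acyclic algebra $B$. Applying (R4) to $B$ and $B[x]$, we may replace $B$ by $B[1/p]$. Then Step II shows that $N\bbK(B)/p=0$.
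\end{proof}

\subsection*{Proof of item (ii)}
Put $X:=NE(\cA)$. We apply Lemma \ref{lem:acyclic}(i) to $X\wedge F$.

By Lemma \ref{lem:acyclic}(ii), either $F$ is rationally trivial or all mapping spectra of $\cA$ are. In the second case $X$ is rationally trivial by Proposition \ref{prop:reduction}(ii). Hence $X\wedge F\wedge H\bbQ=0$. The same argument with Proposition \ref{prop:K1} gives $X\wedge F\wedge K(1)=0$ at each prime.

If $p$ is invertible on $\cA$, then $X\wedge V_p=0$ by item (i). Otherwise $X\wedge V_p\wedge F$ is a retract of $\bbK(k)\wedge X\wedge V_p\wedge F$, which vanishes by hypothesis. \qed

\section{Proof of Theorem \ref{thm:main}}

The mapping spectra of a $k$-linear category are $k$-modules, so (a)$\Rightarrow$(c) follows from Theorem \ref{thm:local}(ii). The implication (c)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(c) is Proposition \ref{prop:reduction}(i). We now assume (c) and deduce (a). Write $\ev_0$ and $\ev_1$ for the maps induced by $t\mapsto0$ and $t\mapsto1$.

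\subsection*{Step I - Topological Hochschild homology}
The composite
$$k\stackrel{t}{\too}k[t]\too\THH(k[t])\xrightarrow{\ev_1-\ev_0}\THH(k)\too k$$
is the identity. The map $\ev_1-\ev_0$ factors through the cofiber of $\THH(k)\to\THH(k[t])$, which is $N\!\THH(k)$. As $\THH$ is a finitary localizing invariant, we conclude that $k\wedge F=0$.

\subsection*{Step II - Homology modulo $p$}
Let $p$ be a prime which is not invertible in $k$. We claim that $H\bbF_p\wedge F=0$. If $k\wedge H\bbF_p\neq0$, this follows from Step I and Lemma \ref{lem:acyclic}(ii). So assume that $k\wedge H\bbF_p=0$. By Lemma \ref{lem:acyclic}(ii) again, it suffices to find a $k$-algebra $P$ with $N\bbK(P)\wedge H\bbF_p\neq0$.

The $p$-local ring spectrum $k\wedge\End(\bbS/p)$ is nonzero, and is acyclic for $H\bbQ$ and $H\bbF_p$. By the nilpotence theorem \cite[Thm.~3]{HS}, we have $k\wedge K(n)\neq0$ for some $1\leq n<\infty$. By \cite[Thm.~D]{BSY}, every nonzero $T(n)$-local commutative ring spectrum maps to a Lubin--Tate theory attached to an algebraically closed field $L$. Applying this to $L_{K(n)}k$, we get a commutative $k$-algebra $P$ with
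$$\pi_\ast P=O[u^{\pm1}],\qquad|u|=2,\qquad O=W(L)[[u_1,\dots,u_{n-1}]]\,.$$

Let $P'$ be the connective cover of $P$. We compare $P$ with $P'$ by d\'evissage, as in \cite{BL}. The kernel of $\perf(P'[t])\to\perf(P[t])$ is the thick subcategory generated by $P'[t]/u=O[t]$. Since $O[t]$ is regular noetherian, this kernel consists of the modules whose total homotopy is finitely generated over $O[t]$. It therefore has a bounded $t$-structure, with heart the finitely generated $O[t]$-modules. By the theorem of the heart \cite{Barwick}, in its nonconnective form for noetherian hearts \cite{AGH}, its $K$-theory is $\bbK(O[t])$. The same holds without $t$, compatibly with base change. As $N\bbK(O)=0$, we obtain
$$N\bbK(P)\simeq N\bbK(P')\simeq\fib\big(N\bbK(P')\to N\bbK(O)\big)\,.$$

If $R$ is a connective ring spectrum with $\pi_1R=0$, the fiber of $\bbK(R)\to\bbK(\pi_0R)$ is $3$-connective with $\pi_3=HH_0(\pi_0R;\pi_2R)$. This is Waldhausen's computation \cite[Prop.~1.2]{Waldhausen}, whose proof applies to connective ring spectra. Taking $R=P'[t]$ and $R=P'$, we find that $N\bbK(P)$ is $3$-connective with $\pi_3\simeq tO[t]$. Hence $H_3(N\bbK(P);\bbF_p)\simeq tO[t]/p\neq0$, which proves the claim.

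\subsection*{Step III - Homotopy $K$-theory}
By Step II, the next proposition applied to $\cA=\perf(k)$ gives the second half of (a), and so completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:KH}
Let $\cA$ be a stable category such that $\bbK(\cA;F)\to\bbK(\cA[t_1,\dots,t_n];F)$ is an equivalence for all $n$. If $H\bbF_p\wedge F=0$, then $\bbK(\cA)\wedge V_p\wedge F=0$.
\end{proposition}

The point is that homotopy $K$-theory does not distinguish $\bbS$ from $\bbZ$; compare Cisinski--Khan \cite{CK} and, for flat simplices, \cite{Sosnilo,Efimov}.

\begin{proof}
Let $\Lambda_\bullet$ be the two-sided bar construction of $\bbS[t]$ with respect to $\ev_0$ and $\ev_1$. It is a simplicial commutative ring spectrum with $\Lambda_n=\bbS[t_1,\dots,t_n]$. Its realization $\bbS\wedge_{\bbS[t]}\bbS$ is zero, since $t$ acts on it both as $0$ and as $1$. The realization of $\pi_0\Lambda_\bullet=H\bbZ\wedge\Lambda_\bullet$ is then zero as well. By (R2), both $|\TC(\Lambda_\bullet;p)|$ and $|\TC(\pi_0\Lambda_\bullet;p)|$ vanish modulo $p$. By (R1) and the regularity of $\bbZ$, the ring spectrum $Q:=|\bbK(\Lambda_\bullet)|$ satisfies
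$$Q/p\simeq|\bbK(\pi_0\Lambda_\bullet)|/p\simeq\bbK(\bbZ)/p\,.$$
So $Q\wedge V_p\wedge F=0$ by Lemma \ref{lem:acyclic}(iv). By hypothesis, $\bbK(\cA)\wedge F$ is equivalent to $|\bbK(\cA\otimes\perf(\Lambda_\bullet))|\wedge F$, and the first factor of the latter is a $Q$-module.
\end{proof}

\section{Proof of Theorem \ref{thm:dg}}

Assume (a). If $p$ is not invertible in $k$, then $\bbK(\bbZ)\wedge V_p\wedge F=0$ by Lemma \ref{lem:acyclic}(iii)--(iv). Since $\bbK(k)$ is a $\bbK(\bbZ)$-module, condition (a) of Theorem \ref{thm:main} holds, and this gives (d). The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) are clear.

Assume (b). For a commutative ring $R$, the fiber of the split surjection $\bbK(R[\epsilon])\to\bbK(R)$ is $1$-connective with $\pi_1=1+\epsilon R\simeq R$. Hence the fiber $Y$ of $N\bbK(k[\epsilon])\to N\bbK(k)$ is $1$-connective with $\pi_1Y\simeq tk[t]$. It is a retract of $N\bbK(k[\epsilon])$, so $Y\wedge F=0$. The spectrum $H\bbZ\wedge Y$ is a sum of Eilenberg--MacLane spectra with $\pi_1\simeq tk[t]$, so it has $\Sigma Hk$ as a retract. Therefore $Hk\wedge F=0$. \qed

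\section{Proof of Theorem \ref{thm:all}}

\subsection*{Proof of item (i)}
Put $N:=N\cU(\bbS)$. The formula $\bbW(\cB):=\map(N,\cU(\cB))$ defines a localizing invariant. The substitution $t\mapsto tx$ induces a map $\delta\colon N\to N\otimes\cU(\bbS[x])$, which becomes the identity at $x=1$ and zero at $x=0$. The map $\bbW(k)\to\bbW(k[x])$, $\varphi\mapsto(\varphi\otimes\id)\circ\delta$, therefore exhibits $\bbW(k)$ as a retract of $N\bbW(k)$. So the condition $\bbW(k)\wedge F=0$ is necessary.

For the converse we use a theorem of Efimov \cite[Introduction]{Efimov}: if a stable category $\cD$ has countably many isomorphism classes of objects and countable morphism groups, then for every $\cB$ the map $\mu$ induces an equivalence
\begin{equation}\label{eq:efimov}
\Omega^2\bbK\big(\Fun(\cD,\Calk^2\cB)\big)\stackrel{\simeq}{\too}\map\big(\cU(\cD),\cU(\cB)\big)\,.
\end{equation}
We apply it to $\cD=\cN$ and $\cB=\perf(k)$. By Proposition \ref{prop:fundamental} for $\cU$, the spectrum $\Sigma\bbW(k)$ is the fiber of restriction along $Z$,
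$$\map(\cU(\cN),\cU(k))\too\map(\cU(\bbS),\cU(k))\,.$$

Now fix $E$ and $\cA$, and consider the localizing invariant $E'(\cB):=E(\cB\otimes_k\cA[x])$ on $\Cat(k)$. Note that $\Fun(\cN,\cB)=\Fun_k(\cN\otimes\perf(k),\cB)$ for $k$-linear $\cB$. The functor $\Theta(\cB):=\bbK(\Fun(\cN,\cB))$ vanishes on categories with countable sums, so there are canonical maps $\Theta(\cB)\to\Omega\Theta(\Calk\cB)$. The corresponding maps for $E'$ and $\cU$ are equivalences. By the naturality of $\mu$ in $\cB$ and by \eqref{eq:efimov}, the map $\mu$ for $E'$ factors as
$$\Theta(\perf(k))\stackrel{\mu}{\too}\map(\cU(\cN),\cU(k))\too\map\big(E(\Nil(\cA[x])),E(\cA[x])\big)\,.$$

The functor $\cN\to\perf(k)$, $(M,f)\mapsto k\wedge M$, has the automorphism $1-f$, which restricts to the identity along $Z$. So the image of $[1-f]$ in the middle term comes from $\pi_1\Sigma\bbW(k)$. If $\bbW(k)\wedge F=0$, it follows that
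$$\langle1-f\rangle\colon\Sigma E(\Nil(\cA[x]))\too E(\cA[x])$$
becomes null after smashing with $F$. The functor $\Nil(\cA)\to\Nil(\cA[x])$, $(M,f)\mapsto(M[x],xf)$, pulls $1-f$ back to $1-xf$. Hence $\langle1-xf\rangle\wedge F$ is null, and $NE(\cA)\wedge F=0$ by Proposition \ref{prop:fundamental}. \qed

\subsection*{Proof of item (ii)}
This part does not use \eqref{eq:efimov}. Assume (1)--(3), and put $X:=NE(\cA)$ for an arbitrary localizing invariant $E$. By (2), $X\wedge F$ is rationally trivial. We have $X\wedge V_p\wedge F=0$ for all $p$, exactly as in the proof of Theorem \ref{thm:local}(ii). By Lemma \ref{lem:acyclic}(i), it remains to show that $X\wedge K(1)=0$ at every prime $p$ where $F\wedge K(1)\neq0$.

At such a prime $k$ is $K(1)$-acyclic by (1), and $p^n=p^{n+1}a$ for some $n\geq1$ and $a\in\pi_0k$ by (3). The element $(pa)^n$ is idempotent. It splits $k$ as $k'\times k''$, with $p$ invertible in $k'$ and $p^n=0$ in $\pi_0k''$. Accordingly $\cA=\cA'\times\cA''$. We have $NE(\cA')/p=0$ by Theorem \ref{thm:local}(i). The spectrum $NE(\cA'')$ is a retract of $\bbK(k'')\wedge NE(\cA'')$, and $\bbK(k'')$ is $K(1)$-acyclic by (R4). This proves that the conditions are sufficient.

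Conversely, assume that $E(-;F)$ is $\bbA^1$-homotopy invariant for all $E$. Condition (1) holds by Theorem \ref{thm:main}. For (2) and (3), we use the localizing invariant $\TR(-;p)=\lim_n\TR^n(-;p)$; see \cite{BM} and \cite[\S10]{BGT}. For a connective commutative ring spectrum $R$, we have $\pi_0\TR^n(R;p)\simeq W_n(\pi_0R)$. This is \cite[Thm.~F]{HM} together with the fact that $\pi_0\TR^n(R;p)$ depends only on $\pi_0R$.

By the Milnor sequence, the Teichm\"uller element $[t]$ lifts to some $\tau\in\pi_0\TR(k[t];p)$. The composite
$$\TR(k;p)\stackrel{\tau}{\too}\TR(k[t];p)\xrightarrow{\ev_1-\ev_0}\TR(k;p)$$
is multiplication by an element which maps to $1$ in each $W_n(\pi_0k)$, so it is an equivalence. Thus $\TR(k;p)$ is a retract of $N\!\TR(k;p)$, and
\begin{equation}\label{eq:TR}
\TR(k;p)\wedge F=0\quad\text{for every prime }p\,.
\end{equation}

Choose a map from $\pi_0k$ to a field $L$. Let $p$ be the characteristic of $L$ if this is positive, and any prime otherwise. The ring maps $\pi_0\TR(k;p)\to W_n(L)$ show that the unit has infinite order. So \eqref{eq:TR} and Lemma \ref{lem:acyclic}(ii) give (2).

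Finally, suppose that the chain $p^n\pi_0k$ is strictly decreasing and that $F\wedge K(1)\neq0$. Then $p$ is not invertible in the quotient of $\pi_0k$ by its $p$-power torsion. The $p$-adic completion $R$ of this quotient is therefore nonzero and $p$-torsion free.

By \eqref{eq:TR}, $\TR(k;p)$ is $K(1)$-acyclic. So is its module $\TR(R;p)$, and so is $\TC(R;p)$, which is the fiber of a self-map of $\TR(R;p)$. The spectra $K(R/p)$ and $\TC(R/p;p)$ are modules over $K(\bbF_p)$, which is $K(1)$-acyclic by Quillen's computation. By (R3), it follows that $K(R)$ is $K(1)$-acyclic. But $R[1/p]\neq0$, so $R$ maps to an algebraically closed field of characteristic zero, and the $K$-theory of such a field is not $K(1)$-acyclic \cite{Suslin}. This contradiction proves (3). \qed

\section{Proof of Theorem \ref{thm:height}}

We first pass from one variable to several. The use of the Farrell--Jones conjecture for this purpose is due to Davis \cite{Davis}, in the case of rings.

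\begin{lemma}\label{lem:davis}
Let $\cA$ be a stable category and $F$ a spectrum. If $N\bbK(\cA)\wedge F=0$, then $N\bbK(\cA[t])\wedge F=0$.
\end{lemma}

\begin{proof}
For a localizing invariant $E$ and a stable category $\cD$, the assembly map $E(\cD)\wedge B\bbZ_+\to E(\cD[\bbZ])$ is split injective with cofiber $NE(\cD)\oplus NE(\cD)$; see \cite{Saunier,KK}. So, by hypothesis, the assembly map for $\bbK$, $\cA$ and the group $\bbZ$ is an $F$-equivalence.

By \cite[Thm.~1.7]{BKW}, the $K$-theoretic assembly map for $\bbZ^2$ and the family of virtually cyclic subgroups is an equivalence, with coefficients in any stable category. These subgroups are trivial or infinite cyclic, and for each of them the assembly map for the trivial family is an $F$-equivalence. The transitivity principle \cite{LR} then shows that the composite
$$\bbK(\cA)\wedge B\bbZ^2_+\too\bbK(\cA[\bbZ])\wedge B\bbZ_+\too\bbK(\cA[\bbZ^2])$$
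is an $F$-equivalence. So is the first map, and hence the second. This means that $N\bbK(\cA[\bbZ])\wedge F=0$. The splitting recalled above, for $E=N\bbK$, shows that $N\bbK(\cA[t])=N\bbK(\cA)\oplus NN\bbK(\cA)$ is a retract of $N\bbK(\cA[\bbZ])$.
\end{proof}

Suppose now that $\bbK(\cA;T(n))\to\bbK(\cA[t];T(n))$ is an equivalence, with $n\geq2$. By Lemma \ref{lem:davis} and induction, the same holds for any number of variables. Since $H\bbF_p\wedge T(n)=0$, Proposition \ref{prop:KH} gives $\bbK(\cA)\wedge V_p\wedge T(n)=0$. The spectrum $T(n)$ is $p$-local, rationally trivial and $K(1)$-acyclic, so Lemma \ref{lem:acyclic}(i) yields $\bbK(\cA;T(n))=0$. The converse is clear. \qed

\begin{thebibliography}{99}

\bibitem{AGH} B.~Antieau, D.~Gepner, and J.~Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}. Invent. Math. \textbf{216} (2019), 241--300.

\bibitem{Barwick} C.~Barwick, \emph{On exact $\infty$-categories and the theorem of the heart}. Compos. Math. \textbf{151} (2015), 2160--2186.

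\bibitem{BL} C.~Barwick and T.~Lawson, \emph{Regularity of structured ring spectra and localization in $K$-theory}. arXiv:1402.6038.

\bibitem{BCM} B.~Bhatt, D.~Clausen, and A.~Mathew, \emph{Remarks on $K(1)$-local $K$-theory}. Selecta Math. \textbf{26} (2020).

\bibitem{BGT} A.~Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}. Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem{BGT2} \bysame, \emph{Uniqueness of the multiplicative cyclotomic trace}. Adv. Math. \textbf{260} (2014), 191--232.

\bibitem{BM} A.~Blumberg and M.~Mandell, \emph{Localization theorems in topological Hochschild homology and topological cyclic homology}. Geom. Topol. \textbf{16} (2012), 1053--1120.

\bibitem{Bousfield} A.~K.~Bousfield, \emph{The localization of spectra with respect to homology}. Topology \textbf{18} (1979), 257--281.

\bibitem{BKW} U.~Bunke, D.~Kasprowski, and C.~Winges, \emph{On the Farrell--Jones conjecture for localising invariants}. arXiv:2111.02490.

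\bibitem{Burghardt} V.~Burghardt, \emph{Loyalty of the affine line in motivic homotopy theory}. arXiv:2610.11802.

\bibitem{BHLS} R.~Burklund, J.~Hahn, I.~Levy, and T.~Schlank, \emph{$K$-theoretic counterexamples to Ravenel's telescope conjecture}. arXiv:2310.17459.

\bibitem{BSY} R.~Burklund, T.~Schlank, and A.~Yuan, \emph{The chromatic Nullstellensatz}. arXiv:2207.09929.

\bibitem{CK} D.-C.~Cisinski and A.~Khan, \emph{$\bbA^1$-homotopy invariance in spectral algebraic geometry}. arXiv:1705.03340.

\bibitem{CM} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}. Invent. Math. \textbf{225} (2021), 981--1076.

\bibitem{CMM} D.~Clausen, A.~Mathew, and M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}. J. Amer. Math. Soc. \textbf{34} (2021), 411--473.

\bibitem{CMNN} D.~Clausen, A.~Mathew, N.~Naumann, and J.~Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions on ring spectra}. arXiv:2011.08233.

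\bibitem{Cohn} L.~Cohn, \emph{Differential graded categories are $k$-linear stable infinity categories}. arXiv:1308.2587.

\bibitem{Davis} J.~F.~Davis, \emph{Some remarks on Nil groups in algebraic $K$-theory}. arXiv:0803.1641.

\bibitem{DGM} B.~Dundas, T.~Goodwillie, and R.~McCarthy, \emph{The local structure of algebraic $K$-theory}. Springer, 2013.

\bibitem{Efimov} A.~Efimov, \emph{Rigidity of the category of localizing motives}. arXiv:2510.17010.

\bibitem{HLS} F.~Hebestreit, A.~Lachmann, and W.~Steimle, \emph{The localisation theorem for the $K$-theory of stable $\infty$-categories}. Proc. Roy. Soc. Edinburgh Sect. A \textbf{154} (2024).

\bibitem{HM} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}. Topology \textbf{36} (1997), 29--101.

\bibitem{HS} M.~Hopkins and J.~Smith, \emph{Nilpotence and stable homotopy theory II}. Ann. of Math. \textbf{148} (1998), 1--49.

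\bibitem{KK} D.~Kirstein and C.~Kremer, \emph{A twisted Bass--Heller--Swan decomposition for localising invariants}. arXiv:2410.22877.

\bibitem{LMMT} M.~Land, A.~Mathew, L.~Meier, and G.~Tamme, \emph{Purity in chromatically localized algebraic $K$-theory}. J. Amer. Math. Soc. \textbf{37} (2024), 1011--1040.

\bibitem{LR} W.~L\"uck and H.~Reich, \emph{The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory}. Handbook of $K$-theory, Springer, 2005, 703--842.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}. 2017.

\bibitem{SAG} \bysame, \emph{Spectral algebraic geometry}. 2018.

\bibitem{RSW} M.~Ramzi, V.~Sosnilo, and C.~Winges, \emph{Every motive is the motive of a stable $\infty$-category}. arXiv:2503.11338.

\bibitem{Saunier} V.~Saunier, \emph{The fundamental theorem of localizing invariants}. Ann. K-Theory \textbf{8} (2023).

\bibitem{Sosnilo} V.~Sosnilo, \emph{$\bbA^1$-invariance of localizing invariants}. arXiv:2211.05602.

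\bibitem{Stienstra} J.~Stienstra, \emph{Operations in the higher $K$-theory of endomorphisms}. CMS Conf. Proc. \textbf{2} (1982), 59--115.

\bibitem{Suslin} A.~Suslin, \emph{On the $K$-theory of local fields}. J. Pure Appl. Algebra \textbf{34} (1984), 301--318.

\bibitem{Tabuada} G.~Tabuada, \emph{$\bbA^1$-homotopy invariance of algebraic $K$-theory with coefficients and Kleinian singularities}. arXiv:1502.05364.

\bibitem{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}. The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem{Voevodsky} V.~Voevodsky, \emph{On motivic cohomology with $\bbZ/l$-coefficients}. Ann. of Math. \textbf{174} (2011), 401--438.

\bibitem{Waldhausen} F.~Waldhausen, \emph{Algebraic $K$-theory of topological spaces I}. Proc. Sympos. Pure Math. \textbf{32}, Part 1 (1978), 35--60.

\bibitem{Weibel} C.~Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_\ast$}. Lecture Notes in Math. \textbf{854} (1981), 466--493.

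\end{thebibliography}
\end{document}
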